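\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}^1}

\title{On condensation and relaxation in the 1D Fokker--Planck model with superlinear drift: a short proof}
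\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_tf=\partial_r(\partial_rf+rf(1+f^\gamma))$, $\gamma\ge2$, on a bounded interval. Carrillo, Hopf and Rodrigo proved that its solutions, continued past blow-up in the viscosity sense, converge to the entropy minimiser of the same mass. In particular, a Dirac measure forms in finite time if the mass is supercritical. We give a short proof of this theorem, including the existence and uniqueness of the solution. The linear maximum principle shows that the flux is bounded by $K\ee^{-t}f$. At fixed time this is an ordinary differential inequality, which places the solution within a factor $1+O(\ee^{-t})$ of an equilibrium. The proof uses no entropy dissipation and, from viscosity theory, only the definition. It also gives exponential rates and an explicit bound on the condensation time.
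\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}\label{sec:intro}

The model of Kaniadakis and Quarati~\cite{KQ} for the velocity distribution of a homogeneous Bose gas is the case $\gamma=1$ of the equation
\begin{equation}\label{eq:KQ}
 \partial_tf=\nabla\cdot\big(\nabla f+v\,h(f)\big),\qquad h(s)=s(1+s^\gamma),\qquad v\in\mathbb{R}^d.
\end{equation}
Regular solutions conserve mass and dissipate an entropy, which for a measure $\mu$ whose absolutely continuous part has density $f$ reads
\[
 \cH(\mu)=\int\frac{|v|^2}{2}\,\mu(\dd v)+\int\Phi(f)\,\dd v,\qquad
 \Phi(f)=-\frac1\gamma\int_0^f\log(1+s^{-\gamma})\,\dd s.
\]
The densities with vanishing flux are
\[
 f_{\infty,\theta}(v)=\big(\ee^{\gamma(|v|^2/2+\theta)}-1\big)^{-1/\gamma},\qquad\theta\ge0.
\]
The largest one, $f_c:=f_{\infty,0}$, has finite mass exactly when $\gamma>2/d$. By a theorem of Ben~Abdallah, Gamba and Toscani~\cite{BGT}, the minimiser of $\cH$ at a given mass is one of these densities, together with a Dirac measure at the origin (the \emph{condensate}) carrying any mass in excess of $\int f_c$.

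For $\gamma=1$, relaxation to equilibrium was studied in~\cite{CRS} for $d=1$ and in~\cite{CCLR} for $d=2$, while Toscani~\cite{Toscani} found solutions that blow up for $d=3$. The first global analysis of a supercritical case is due to Carrillo, Hopf and Rodrigo~\cite{CHR}. They treat, for $\gamma\ge2$ and without symmetry assumptions on the data, the problem
\begin{equation}\label{eq:BFP}
 \partial_tf=\partial_r\big(\partial_rf+rh(f)\big)\quad\text{for }|r|<R,\qquad
 \partial_rf+rh(f)=0\quad\text{for }|r|=R.
\end{equation}
If $f$ has mass $m$, the inverse $u(t,\cdot)$ of its distribution function formally satisfies
\begin{equation}\label{eq:inv}
 \begin{cases}
 \cF(u):=|\partial_xu|^\gamma\partial_tu-|\partial_xu|^{\gamma-2}\partial_x^2u+u(1+|\partial_xu|^\gamma)=0\quad\text{in }\Om:=(0,\infty)\times(0,m),\\
 u(t,0)=-R,\qquad u(t,m)=R,\qquad u(0,\cdot)=u_0.
 \end{cases}
\end{equation}
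In this formulation, which builds on~\cite{CDT}, a condensate is an interval on which $u(t,\cdot)$ vanishes. The main result of~\cite{CHR} (Theorem~3.14 and Corollary~3.16, in the arXiv numbering) states that the unique viscosity solution of~\eqref{eq:inv} relaxes to the entropy minimiser of mass $m$. It eventually has a condensate if $m$ is supercritical, and it is eventually smooth if $m$ is subcritical.

The proof in~\cite{CHR} obtains the solution from the theorem on sums and a monotone Perron method. It then derives regularity by one approximation, an entropy dissipation identity by another, and the long-time limit by compactness. Hopf~\cite{Hopf} later worked in the original variables with a truncated mobility $h$, and proved relaxation for isotropic data on $\mathbb{R}^d$ in a range of parameters that includes $d=3$, $\gamma=1$. That proof also passes through the dissipation identity. Neither theorem provides a rate, although exponential decay is seen in the simulations of~\cite{CHW}. Our purpose is to give a direct proof of the theorem of~\cite{CHR}.

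\paragraph{Strategy of the proof and outline of the results.}
Everything rests on the estimate
\begin{equation}\label{eq:key}
 |\partial_rf+rh(f)|\le K\ee^{-t}f.
\end{equation}
For smooth solutions it is immediate. With $L=\partial_t-\partial_r^2-rh'(f)\partial_r$, the flux $j=\partial_rf+rh(f)$ satisfies $Lj=0$, whereas $Lf=h(f)\ge f$. Hence $K\ee^{-t}f$ is a barrier for $\pm j$.

In Section~\ref{sec:wp} we apply this argument to a truncated equation. By~\eqref{eq:key}, truncation at height $k$ is only felt where $|r|\le C/k$, so the resulting smooth functions $u_k$ solve~\eqref{eq:inv} up to an error $C/k$. Using them as test functions gives both existence and uniqueness.

In Section~\ref{sec:relax} we read~\eqref{eq:key} as a linear differential inequality for $f^{-\gamma}$ at fixed time. Integrating it shows that the density $f$ and the condensate mass $x_p$ satisfy
\[
 \ee^{-K\ee^{-t}|r|}\le\frac{f(t,r)}{f_{\infty,\theta(t)}(r)}\le\ee^{K\ee^{-t}|r|},\qquad \theta(t)\,x_p(t)=0,
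\]
for some $\theta(t)\ge0$. The solution is thus close to some equilibrium, and conservation of mass tells us which. We obtain:
\begin{enumerate}[a)]
 \item \textbf{Wellposedness and regularity} for problem~\eqref{eq:inv} (Theorem~\ref{thm:wp}, Proposition~\ref{prop:profile}).
 \item \textbf{The blow-up profile}, and global regularity for $\gamma=2$ (Remark~\ref{rem:profile}).
 \item \textbf{Relaxation to the minimiser} for every mass, at rate $\ee^{-t}$ in total variation and at rate $\ee^{-2t}$ in entropy (Theorem~\ref{thm:main}).
 \item \textbf{Condensation or regularity after an explicit time} (Corollary~\ref{cor:cond}).
\end{enumerate}
Items c) and d) contain \cite[Theorem~3.14, Corollary~3.16]{CHR}. They do not require the H\"older continuity of $u_0''$ or the compatibility condition assumed there. The only results on parabolic equations that we quote are textbook facts about the linear heat equation, recalled in the appendix. We do not revisit the other parts of~\cite{CHR}, such as general mobilities, transient condensates and the problem on the line.

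Several ingredients are borrowed. Estimate~\eqref{eq:key} without the factor $\ee^{-t}$ is the Lipschitz bound in time of~\cite{CHR}, and the linear equation for $f^{-\gamma}$ is used there to find the profile at the origin (Proposition~3.12). Truncating $h$ and applying comparison to the distribution function is the scheme of~\cite{Hopf}. According to that paper, the scheme is sketched for $d=1$ in \cite[Chapter~5]{Thesis}, where its agreement with the viscosity solution is indicated. We know~\cite{Thesis} only at second hand and claim no priority over it. For $h(s)=s$, estimate~\eqref{eq:key} is a classical gradient bound of Bakry--\'Emery type, see~\cite{BGL,FS}. Uniform estimates on inverse distribution functions were used for nonlinear diffusion in~\cite{CGT}. What we add is that the decay in~\eqref{eq:key} survives both the nonlinearity and the blow-up, and that it suffices for the whole theorem.

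\paragraph{Conventions.}
We fix $\gamma\ge2$ and $m,R>0$, and write $I=[-R,R]$ and $m_c=\int_If_c$. Thus $m_c=\infty$ if and only if $\gamma=2$. Lebesgue measure is denoted by $\cL$, and $\|\nu\|=|\nu|(I)$ is the total variation norm. We let $\bar\Om=[0,\infty)\times[0,m]$ and $\partial_p\Om=\bar\Om\setminus\Om$.

The \emph{pseudo-inverse} of a measure $\nu\ge0$ on $I$ of mass $m$ is the function
\[
 x\mapsto\min\{r\in I:\nu([-R,r])\ge x\},\qquad x\in[0,m].
\]
A continuous non-decreasing surjection $v:[0,m]\to I$ is the pseudo-inverse of the push-forward $v_\#\cL$, because $v(x)\le r$ is equivalent to $x\le\cL(\{v\le r\})$.

As in \cite[Definition~3.2]{CHR}, the initial datum is always \emph{admissible}:
\[
 u_0\in C^2([0,m]),\qquad \min u_0'>0,\qquad u_0(0)=-R,\qquad u_0(m)=R.
\]
We put $M_0=u_0^{-1}\in C^2(I)$, $f_0=M_0'>0$ and
\begin{equation}\label{eq:K}
 K=\max_I\frac{|f_0'+rh(f_0)|}{f_0},\qquad \delta(t)=KR\,\ee^{-t}.
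\end{equation}
Constants $C$ depend only on $\gamma,m,R$ and $K$.

\paragraph{Other models.}
Condensation has also been established for the Boltzmann--Nordheim equation~\cite{EV}, and loss of mass at zero energy for a Kompaneets-type equation~\cite{EHV}. For recent work on relatives of~\eqref{eq:KQ}, see~\cite{APT} on the spatially inhomogeneous equation and~\cite{CZ} on models of consensus formation.

\section{Existence, uniqueness and regularity}\label{sec:wp}

\subsection{Notion of solution and comparison}

A test function is $C^1$ in $t$ and $C^2$ in $x$. It \emph{touches $v$ from above} (below) at $\om\in\Om$ if it equals $v$ at $\om$ and lies above (below) $v$ near $\om$.

\begin{definition}
Let $\ve\ge0$. We call $v\in C(\bar\Om)$ an \emph{$\ve$-solution} if $\cF(\phi)(\om)\le\ve$ whenever a test function $\phi$ touches $v$ from above at $\om\in\Om$, and $\cF(\phi)(\om)\ge-\ve$ whenever it touches from below. A \emph{viscosity solution} of~\eqref{eq:inv} is a $0$-solution with the prescribed values on $\partial_p\Om$.
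\end{definition}

This is the notion of viscosity solution used in~\cite{CHR}. Since $\cF$ is non-increasing in the second derivative, any $w\in C(\bar\Om)\cap C^\infty(\Om)$ with $|\cF(w)|\le\ve$ is an $\ve$-solution.

\begin{lemma}[Comparison with a smooth function]\label{l:comp}
Let $v$ be an $\ve'$-solution, and let $w\in C(\bar\Om)\cap C^\infty(\Om)$ satisfy $|\cF(w)|\le\ve$ in $\Om$ and $w=v$ on $\partial_p\Om$. Then $|v-w|\le\ve+\ve'$.
\end{lemma}

\begin{proof}
Suppose that $v-w>\ve+\ve'$ somewhere. For large $T$ and small $\sigma>0$, the function $v-w-\frac{\sigma}{T-t}$ has a maximum $c>\ve+\ve'$ over $[0,T)\times[0,m]$, attained at some $\om\in\Om$. Then $\phi=w+\frac{\sigma}{T-t}+c$ touches $v$ from above at $\om$. At this point
\[
 \ve'\ge\cF(\phi)=\cF(w)+\frac{\sigma|\partial_xw|^\gamma}{(T-t)^2}+\Big(\frac{\sigma}{T-t}+c\Big)(1+|\partial_xw|^\gamma)\ge-\ve+c,
\]
a contradiction. As $\cF$ is odd, the same argument applies to $-v$ and $-w$.
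\end{proof}

\subsection{Approximate problems}\label{ssec:approx}

Let $k\in\mathbb{N}$ be so large that $1/k\le f_0\le k$. Choose a smooth function $\chi_k:\mathbb{R}\to[0,1]$ with compact support in $(0,\infty)$ and equal to $1$ on $[1/k,k]$. Set
\[
 h_k(s)=s\,g_k(s),\qquad g_k(s)=1+\chi_k(s)|s|^\gamma.
\]
The functions $g_k$ and $h_k'$ are smooth and bounded. By Lemma~\ref{l:ex}, the semilinear problem
\begin{equation}\label{eq:Mk}
 \partial_tM_k=\partial_r^2M_k+rh_k(\partial_rM_k),\qquad M_k(t,-R)=0,\quad M_k(t,R)=m,\quad M_k(0,\cdot)=M_0
\end{equation}
has a global solution that is smooth in $(0,\infty)\times I$. Its derivatives
\[
 f_k:=\partial_rM_k\in C([0,\infty)\times I),\qquad j_k:=\partial_tM_k=\partial_rf_k+rh_k(f_k)\in C([0,\infty);L^2(I))
\]
are the approximate density and flux. Note that $\int_If_k(t,\cdot)=m$.

\begin{proposition}[Decay of the flux]\label{prop:flux}
In $[0,\infty)\times I$ we have $f_k>0$ and $|j_k|\le K\ee^{-t}f_k$.
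\end{proposition}

\begin{proof}
Let $L=\partial_t-\partial_r^2-rh_k'(f_k)\partial_r$. Differentiating~\eqref{eq:Mk} in $t$ and in $r$ gives
\[
 Lj_k=0,\qquad Lf_k=g_k(f_k)f_k.
\]
We use the linear maximum principle (Lemma~\ref{l:mp}). Both $M_k$ and $m-M_k$ are annihilated by $\partial_t-\partial_r^2-rg_k(f_k)\partial_r$, so $0\le M_k\le m$. This forces $f_k\ge0$ at $r=\pm R$, and the equation for $f_k$ then gives $f_k\ge0$ everywhere.

The functions $W=K\ee^{-t}f_k\pm j_k$ therefore satisfy
\[
 LW=K\ee^{-t}\big(g_k(f_k)-1\big)f_k\ge0.
\]
They are non-negative at $t=0$ by~\eqref{eq:K}, and at $r=\pm R$ because $j_k=\partial_tM_k=0$ there for $t>0$. Hence $W\ge0$.

In particular $|\partial_rf_k|\le(K+R\sup g_k)f_k$. By Gronwall's lemma, $f_k(t,\cdot)$ either vanishes identically or is positive, and its integral is $m>0$.
\end{proof}

Let $u_k(t,\cdot)$ be the inverse of $M_k(t,\cdot)$. Then $u_k\in C(\bar\Om)\cap C^\infty(\Om)$, and $u_k$ takes the initial and boundary values in~\eqref{eq:inv}. With $\psi_k:=f_k^{-\gamma}$ we have, at $r=u_k(t,x)$,
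\begin{equation}\label{eq:chain}
 \partial_tu_k=-\frac{j_k}{f_k},\qquad\partial_xu_k=\frac1{f_k},\qquad\partial_x^2u_k=-\frac{\partial_rf_k}{f_k^3},\qquad
 \partial_x\big((\partial_xu_k)^{\gamma-1}\big)=\frac{\gamma-1}{\gamma}\,\partial_r\psi_k.
\end{equation}
Multiplying the flux estimate by $\gamma f_k^{-\gamma-1}$ turns it into
\begin{equation}\label{eq:psik}
 \big|\partial_r\psi_k-\gamma r\big(\chi_k(f_k)+\psi_k\big)\big|\le\gamma K\ee^{-t}\psi_k.
\end{equation}

\begin{lemma}[Uniform bounds and consistency]\label{l:cons}
We have $\psi_k+|\partial_r\psi_k|\le C$. Moreover, for all large~$k$,
\[
 |r|\big(1-\chi_k(f_k)\big)\le\ve_k\quad\text{and}\quad|\cF(u_k)|\le\ve_k,\qquad\text{where }\ve_k:=m\,\ee^{KR}/k.
\]
\end{lemma}

\begin{proof}
Fix $t$. By~\eqref{eq:psik}, $|\partial_r\log(1+\psi_k)|\le\gamma(R+K)$. Since $f_k$ takes its mean value $m/(2R)$ somewhere, the first claim follows. In particular $f_k\ge1/k$ for large $k$, uniformly in $t$.

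On $[0,R]$ the flux estimate gives $\partial_rf_k\le Kf_k$. Thus $f_k(t,r)\le\ee^{KR}f_k(t,s)$ for $0\le s\le r$. Integrating in $s$, and arguing symmetrically on $[-R,0]$, we get $|r|f_k\le m\,\ee^{KR}$. So $\chi_k(f_k)=1$ wherever $|r|\ge\ve_k$, which proves the second claim.

The third follows from it, since by~\eqref{eq:chain}, at $r=u_k(t,x)$,
\[
 \cF(u_k)=f_k^{-\gamma-1}\big(-j_k+\partial_rf_k+rh(f_k)\big)=rf_k^{-\gamma-1}\big(h(f_k)-h_k(f_k)\big)=r\big(1-\chi_k(f_k)\big).\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}[Wellposedness]\label{thm:wp}
Problem~\eqref{eq:inv} has a unique viscosity solution $u$. It is non-decreasing in $x$ and has the following properties.
\begin{enumerate}[label=\normalfont(R\arabic*)]
 \item\label{R1} $|u(t,x)-u(s,x)|\le K|\ee^{-t}-\ee^{-s}|$ for all $s,t\ge0$ and $x\in[0,m]$.
 \item\label{R2} $\partial_xu\in C(\bar\Om)$, and $\|u(t,\cdot)\|_{C^{1,\beta_0}([0,m])}\le C$ for all $t\ge0$, where $\beta_0=\frac1{\gamma-1}$.
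 \item\label{R3} $u_k\to u$ and $\partial_xu_k\to\partial_xu$ uniformly in $\bar\Om$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{l:comp} and~\ref{l:cons} give $|u_k-u_l|\le\ve_k+\ve_l$. So $u_k$ converges uniformly to some $u\in C(\bar\Om)$, which is non-decreasing in $x$ and has the right values on $\partial_p\Om$. The same lemmas give $|v-u_k|\le\ve_k$ for any viscosity solution $v$, whence $v=u$.

That $u$ is a solution follows by the usual stability argument (cf.~\cite{CIL}). Let $\phi$ touch $u$ from above at $\om$. Adding $|\cdot-\,\om|^4$, we may assume that the contact is strict. Then $u_k-\phi$ has local maxima $c_k\to0$ at points $\om_k\to\om$. Hence $\cF(\phi+c_k)(\om_k)\le\ve_k$, and in the limit $\cF(\phi)(\om)\le0$. Contact from below is symmetric.

By~\eqref{eq:chain} and Proposition~\ref{prop:flux}, $|\partial_tu_k|\le K\ee^{-t}$, which gives~\ref{R1}. By~\eqref{eq:chain} and Lemma~\ref{l:cons}, $(\partial_xu_k)^{\gamma-1}$ is uniformly bounded and uniformly Lipschitz in $x$. Hence $\|u_k(t,\cdot)\|_{C^{1,\beta_0}}\le C$. The mean value theorem on intervals of length $\ell\le m$ now gives
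\[
 |\partial_xu_k-\partial_xu_l|\le2(\ve_k+\ve_l)/\ell+C\ell^{\beta_0}.
\]
As $\ell$ is arbitrary, the continuous functions $\partial_xu_k$ converge uniformly in $\bar\Om$. This proves~\ref{R2} and~\ref{R3}.
\end{proof}

\section{Condensation and relaxation to equilibrium}\label{sec:relax}

\subsection{The original variables and the spatial profile}

As in~\cite{CHR}, the solution in the original variables and the mass of its condensate are
\[
 \mu(t)=u(t,\cdot)_\#\cL,\qquad x_p(t)=\cL(\{u(t,\cdot)=0\}).
\]

\begin{proposition}[Structure of the solution]\label{prop:profile}
There are functions $f:[0,\infty)\times I\to(0,\infty]$ and $\theta\in C([0,\infty);[0,\infty))$, with $\theta(0)>0$ and $\partial_xu=1/f(t,u)$, such that the following holds.
\begin{enumerate}[label=\normalfont(\roman*)]
 \item\label{it:dec} For all $t\ge0$ we have $\mu(t)=f(t,\cdot)\cL+x_p(t)\delta_0$ and $\theta(t)\,x_p(t)=0$.
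 \item\label{it:sand} For all $t\ge0$ and $r\in I$,
 \begin{equation}\label{eq:sand}
  \ee^{-K\ee^{-t}|r|}f_{\infty,\theta(t)}(r)\le f(t,r)\le\ee^{K\ee^{-t}|r|}f_{\infty,\theta(t)}(r).
 \end{equation}
 \item\label{it:smooth} In the set $U=\{(t,r)\in(0,\infty)\times I: r\ne0\text{ or }\theta(t)>0\}$ the function $f$ is smooth and satisfies~\eqref{eq:BFP} classically.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\psi_k(t,u_k)=(\partial_xu_k)^\gamma$ and $|\partial_r\psi_k|\le C$. So~\ref{R3} shows that $\psi_k(t,u)\to(\partial_xu)^\gamma$ uniformly in $\bar\Om$. Since $u(t,\cdot)$ maps onto $I$, the functions $\psi_k$ converge uniformly in $[0,\infty)\times I$. Their limit $\psi\ge0$ is continuous, Lipschitz in $r$, and satisfies
\begin{equation}\label{eq:upsi}
 (\partial_xu)^\gamma=\psi(t,u).
\end{equation}
Define $f=\psi^{-1/\gamma}$ and $\theta(t)=\frac1\gamma\log(1+\psi(t,0))$. Then $f(0,\cdot)=f_0$, so $\theta(0)>0$.

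\smallskip
\emph{Proof of~\ref{it:sand}.} Fix $t$ and omit it from the notation. Integrate~\eqref{eq:psik} over an arbitrary subinterval of $I$ and let $k\to\infty$, using $r\chi_k(f_k)\to r$ from Lemma~\ref{l:cons}. Shrinking the subinterval to a point, we find
\begin{equation}\label{eq:ode}
 \psi'=\gamma r(1+\psi)+\gamma w\psi\quad\text{a.e.\ in }I,\qquad\text{for some measurable $w$ with }|w|\le K\ee^{-t}.
\end{equation}
Variation of constants gives
\[
 \psi(r)=\psi(0)\,\ee^{\gamma r^2/2}\,\ee^{\gamma\int_0^rw}+\int_0^r\gamma s\,\ee^{\gamma(r^2-s^2)/2}\,\ee^{\gamma\int_s^rw}\,\dd s.
\]
Both terms are non-negative for either sign of $r$, and the factors containing $w$ lie between $\ee^{-\gamma K\ee^{-t}|r|}$ and $\ee^{\gamma K\ee^{-t}|r|}$. Without these factors the right-hand side equals
\[
 (1+\psi(0))\,\ee^{\gamma r^2/2}-1=f_{\infty,\theta}(r)^{-\gamma}.
\]
This proves~\eqref{eq:sand}. In particular $\psi(r)>0$ for $r\neq0$.

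\smallskip
\emph{Proof of~\ref{it:dec}.} By~\eqref{eq:upsi}, $u(t,\cdot)$ is a $C^1$ diffeomorphism from $\{u(t,\cdot)\ne0\}$ onto $I\setminus\{0\}$, with derivative $1/f(t,u)$. The formula for $\mu(t)$ follows by a change of variables. If $x_p(t)>0$, then $u(t,\cdot)$ vanishes on an interval of positive length. There~\eqref{eq:upsi} reads $\psi(t,0)=0$, so $\theta(t)=0$.

\smallskip
\emph{Proof of~\ref{it:smooth}.} We have $U=\{t>0,\ \psi>0\}$. Near any point of $U$ there is therefore an $l$ such that $1/l\le f_k\le l$ for all large $k$. There the functions $M_k$ all solve the same equation $\partial_tM=\partial_r^2M+rh_l(\partial_rM)$, and $h_k(f_k)=h(f_k)$. By Lemma~\ref{l:reg}, their derivatives of every order are locally bounded, uniformly in $k$. Hence $f_k\to f$ in $C^\infty_{\mathrm{loc}}(U)$, and the identities $\partial_tf_k=\partial_rj_k$ and $j_k(t,\pm R)=0$ pass to the limit.
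\end{proof}

\begin{remark}[Blow-up profile]\label{rem:profile}
The following conclusions of \cite[Proposition~3.12]{CHR} can be read off from~\eqref{eq:sand}. We always have $f\le\ee^{KR}f_c\le C|r|^{-2/\gamma}$. The density $f(t,\cdot)$ is unbounded if and only if $\theta(t)=0$, and then
\[
 f(t,r)=(2/\gamma)^{1/\gamma}|r|^{-2/\gamma}\big(1+O(|r|)\big)\quad\text{as }r\to0,
\]
uniformly in such $t$. For $\gamma=2$ this profile is not integrable, so $\theta>0$ and $x_p=0$ at all times. For $\gamma>2$, dominated convergence shows that $x_p(t)=m-\int_If(t,\cdot)$ is continuous.
\end{remark}

\subsection{Asymptotic behaviour and finite-time condensation}

Let $\cE$ be the set of finite measures on $I$ of the form
\[
 f_{\infty,\theta}\,\cL+a\,\delta_0\qquad\text{with }\theta\ge0,\quad a\ge0,\quad\theta a=0.
\]
Since $f_{\infty,\theta}$ decreases in $\theta$, the set $\cE$ is totally ordered. Consequently
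\begin{equation}\label{eq:order}
 \|\nu-\nu'\|=|\nu(I)-\nu'(I)|\qquad\text{for }\nu,\nu'\in\cE.
\end{equation}
The mass of $f_{\infty,\theta}$ decreases continuously from $m_c$ to $0$, so $\cE$ has exactly one element of mass $m$. We write it as
\[
 \mu_\infty=f_\infty\cL+a_\infty\delta_0,\qquad f_\infty=f_{\infty,\theta_\infty},\qquad a_\infty=(m-m_c)_+,
\]
and denote its pseudo-inverse by $u_\infty$.

This measure is the unique minimiser of $\cH$ among measures of mass $m$ on $I$ (cf.~\cite{BGT}). Indeed, $\Phi$ is bounded and strictly convex, and $r^2/2+\Phi'(f_\infty)=-\theta_\infty$. If $\nu=g\cL+\nu_s$ has mass $m$ and singular part $\nu_s$, then, since $\theta_\infty a_\infty=0$,
\begin{equation}\label{eq:min}
 \cH(\nu)-\cH(\mu_\infty)\ge\int_I\frac{r^2}2\,\dd\nu_s-\theta_\infty\int_I(g-f_\infty)\,\dd r=\int_I\Big(\frac{r^2}2+\theta_\infty\Big)\dd\nu_s\ge0.
\end{equation}
Equality throughout forces $g=f_\infty$ and $\nu_s=a_\infty\delta_0$.

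\begin{theorem}[Relaxation to the entropy minimiser]\label{thm:main}
Let $\gamma\ge2$ and $m,R>0$. Let $u_0$ be admissible, let $K$ be given by~\eqref{eq:K}, and let $u$ be the viscosity solution of~\eqref{eq:inv}. Then the following estimates hold for all $t\ge0$.
\begin{enumerate}[label=\normalfont(C\arabic*)]
 \item\label{C1} Entropy:
 \[0\le\cH(\mu(t))-\cH(\mu_\infty)\le3mK^2R^2\,\ee^{-2t}.\]
 \item\label{C2} Pseudo-inverse:
 \[\|u(t,\cdot)-u_\infty\|_{C([0,m])}\le K\ee^{-t}.\]
 \item\label{C3} Condensate and density:
 \[|x_p(t)-(m-m_c)_+|+\|f(t,\cdot)-f_\infty\|_{L^1(I)}\le3mKR\,\ee^{-t}.\]
\end{enumerate}
Moreover, $u(t,\cdot)\to u_\infty$ in $C^{1,\beta}([0,m])$ as $t\to\infty$, for every $\beta\in(0,\frac1{\gamma-1})$.
\end{theorem}

\begin{proof}
Fix $t$, and write $f,\theta,x_p,\delta$ for $f(t,\cdot),\theta(t),x_p(t),\delta(t)$.

\smallskip
\emph{Proof of~\ref{C3}.} By Proposition~\ref{prop:profile}, we have $|f_{\infty,\theta}-f|\le(\ee^\delta-1)f$ for $r\neq0$, and $\theta x_p=0$. So the measure $\nu=f_{\infty,\theta}\cL+x_p\delta_0$ belongs to $\cE$ and satisfies $\|\nu-\mu(t)\|\le m(\ee^\delta-1)$. As $\mu(t)$ and $\mu_\infty$ have the same mass, \eqref{eq:order} gives
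\[
 \|\nu-\mu_\infty\|=|\nu(I)-\mu(t)(I)|\le\|\nu-\mu(t)\|.
\]
Combining the triangle inequality with the trivial bound $2m$, we obtain
\[
 \|\mu(t)-\mu_\infty\|\le2m\min\{1,\ee^\delta-1\}\le\frac{2m\delta}{\log2}\le3m\delta.
\]

\emph{Proof of~\ref{C1}.} The lower bound is~\eqref{eq:min}. For the upper bound, consider the Lipschitz function
\[
 \xi=\frac{r^2}2+\Phi'(f)=\frac{r^2}2-\frac1\gamma\log(1+\psi).
\]
We have $\xi(0)=-\theta$, and $\xi'=-w\psi/(1+\psi)$ by~\eqref{eq:ode}. Hence $|\xi+\theta|\le\delta$ on $I$. By the convexity of $\Phi$ and the identity $\int_I(f-f_\infty)=a_\infty-x_p$,
\[
 \cH(\mu(t))-\cH(\mu_\infty)\le\int_I\xi\,(f-f_\infty)\,\dd r\le\delta\,\|f-f_\infty\|_{L^1}-\theta(a_\infty-x_p)\le3m\delta^2.
\]
The last step uses~\ref{C3} and $\theta x_p=0$.

\smallskip
\emph{Proof of~\ref{C2}.} By~\ref{R1}, $u(s,\cdot)$ converges uniformly as $s\to\infty$ to a continuous non-decreasing surjection $\bar u:[0,m]\to I$, and $|u(t,\cdot)-\bar u|\le K\ee^{-t}$. The measure $\bar u_\#\cL$ is the weak limit of $\mu(s)$, which is $\mu_\infty$ by~\ref{C3}. Hence $\bar u=u_\infty$. Interpolation with~\ref{R2} gives the convergence in $C^{1,\beta}$.
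\end{proof}

\begin{corollary}[Condensation or regularity after finite time]\label{cor:cond}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $m\neq m_c$ and let
\[
 T=\log\max\Big\{1,\frac{KR}{|\log(m/m_c)|}\Big\},\qquad\text{with }T=0\text{ if }m_c=\infty.
\]
\begin{enumerate}[label=\normalfont(\roman*)]
 \item If $m>m_c$, then $x_p(t)>0$ for all $t>T$. The density first blows up in $L^\infty$ at some time $t^*\in(0,T]$.
 \item If $m<m_c$, then for all $t>T$ we have $\min_{[0,m]}\partial_xu(t,\cdot)>0$, and $f(t,\cdot)$ is smooth on $I$. The support of $x_p$ is a compact, possibly empty, subset of $(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $t>T$, so that $\delta(t)<|\log(m/m_c)|$.

If $m>m_c$, then~\eqref{eq:sand} gives $x_p(t)\ge m-\ee^{\delta(t)}m_c>0$, and hence $\theta(t)=0$. As $\theta$ is continuous and $\theta(0)>0$, it has a first zero $t^*\in(0,T]$. The density is bounded at each earlier time, and $f(s,0)=(\ee^{\gamma\theta(s)}-1)^{-1/\gamma}\to\infty$ as $s\nearrow t^*$.

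If $m<m_c$, then $\theta(t)>0$, for otherwise~\eqref{eq:sand} would give $m\ge\ee^{-\delta(t)}m_c>m$. We also have $\theta>0$ near time $0$. The claims now follow from Proposition~\ref{prop:profile}.
\end{proof}

\appendix
\section{Appendix}

We record the standard facts on uniformly parabolic equations used above.

\subsection{The linear maximum principle}

\begin{lemma}\label{l:mp}
Let $W\in C([0,\infty);L^2(I))\cap C^\infty((0,\infty)\times I)$ satisfy $\partial_tW\ge\partial_r^2W+a\,\partial_rW+cW$ with bounded coefficients $a,c$. If $W(0,\cdot)\ge0$ and $W(t,\pm R)\ge0$ for $t>0$, then $W\ge0$.
\end{lemma}

\begin{proof}
The function $Z=\max\{-W,0\}$ vanishes at $r=\pm R$. For $t>0$, integration by parts gives
\[
 \frac12\frac{\dd}{\dd t}\int_IZ^2\le\int_I\big(-|\partial_rZ|^2+aZ\partial_rZ+cZ^2\big)\le\Big(\frac{\|a\|_\infty^2}4+\|c\|_\infty\Big)\int_IZ^2.
\]
Since $\int_IZ^2\to0$ as $t\to0$, Gronwall's lemma yields $Z=0$.
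\end{proof}

\subsection{Semilinear heat equations}

Let $b=b(r,p)$ be smooth on $I\times\mathbb{R}$ with $\partial_pb$ bounded, and consider
\begin{equation}\label{eq:semi}
 \partial_tM-\partial_r^2M=b(r,\partial_rM),\qquad M(t,-R)=0,\quad M(t,R)=m.
\end{equation}

\begin{lemma}\label{l:reg}
Let $V$ be relatively open in $(0,\infty)\times I$. Suppose that $M$ solves~\eqref{eq:semi} in $V$, with $\partial_tM,\partial_r^2M\in L^2_{\mathrm{loc}}(V)$ and $|M|+|\partial_rM|\le\Lambda$. Then $M\in C^\infty(V)$. On a compact set $V'\subset V$, each derivative of $M$ has a bound depending only on its order and on $b,\Lambda,V,V'$.
\end{lemma}

\begin{proof}
We use the local $L^p$ and Schauder theory of the heat equation, in the interior and at a lateral boundary with constant Dirichlet data \cite[Chapter~IV]{LSU}. A bounded right-hand side gives a local H\"older bound for $\partial_rM$. A right-hand side of parabolic H\"older class $C^{n+\alpha}$, $0<\alpha<1$, gives a local $C^{n+2+\alpha}$ bound for $M$. In that case $b(r,\partial_rM)$ is locally bounded in $C^{n+1+\alpha}$, and the claim follows by induction on $n$.
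\end{proof}

\begin{lemma}\label{l:ex}
Let $M_0\in C^2(I)$ with $M_0(-R)=0$ and $M_0(R)=m$. Then~\eqref{eq:semi} has a solution
\[
 M\in C([0,\infty);H^2(I))\cap C^1([0,\infty);L^2(I))\cap C^\infty((0,\infty)\times I)\quad\text{with }M(0,\cdot)=M_0.
\]
\end{lemma}

\begin{proof}
Let $A$ be the Dirichlet Laplacian on $L^2(I)$, and let $(Sg)(t)=\int_0^t\ee^{(t-s)A}g(s)\,\dd s$. We use three linear facts, valid on any bounded interval $[0,\tau]$, see \cite[Chapters~2 and~4]{Lunardi}:
\begin{enumerate}[(a)]
 \item The norm of $\ee^{tA}:L^2\to H_0^1$ is $O(t^{-1/2})$.
 \item If $g\in L^\infty(0,\tau;L^2)$, then $Sg\in C^\alpha([0,\tau];H_0^1)$ for $0<\alpha<\frac12$.
 \item If $g\in C^\alpha([0,\tau];L^2)$ for some $\alpha>0$, then $Sg\in C([0,\tau];H^2)\cap C^1([0,\tau];L^2)$ and $(Sg)'=ASg+g$.
\end{enumerate}
The map $B(N)=M_0''+b(\cdot,M_0'+\partial_rN)$ is globally Lipschitz from $H_0^1$ to $L^2$. By~(a), $S\circ B$ is a contraction of $C([0,\tau];H_0^1)$ in the norm $\sup_t\ee^{-\lambda t}\|N(t)\|_{H_0^1}$ when $\lambda$ is large. As $\tau$ is arbitrary, we obtain a fixed point $N$ on $[0,\infty)$. By~(b) and then~(c), $M=M_0+N$ solves~\eqref{eq:semi} and lies in the first two spaces. In particular $M$ and $\partial_rM$ are continuous on $[0,\infty)\times I$, and Lemma~\ref{l:reg} gives smoothness for $t>0$.
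\end{proof}

\end{document}
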